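\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\PT}{\mathbb P(\mathrm TS)}
\newcommand{\cL}{\mathcal L}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kobayashi Hyperbolic Flag Structures]{Kobayashi Hyperbolic Flag Structures and the $\SL_3(\bbR)$ Hitchin Component}
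\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed flag $3$-manifolds in which one of the two tautological foliations has properly convex leaves. Unless its fundamental group is virtually solvable, such a manifold is, up to finite covers, a Guichard--Wienhard quotient for a Hitchin representation. No topology, holonomy or auxiliary foliation is prescribed.

This identifies the $\SL_3(\bbR)$ Hitchin component with a moduli space of Kobayashi hyperbolic flag structures. It also classifies the projectively Anosov flows that have a transverse $\RP^2$-structure.
\end{abstract}

\maketitle
\stepcounter{section}

Hitchin \cite{Hit} found a component $\Hit_n(S)$ of the $\PSL_n(\bbR)$ character variety of a closed surface $S$ that generalizes Teichm\"uller space, and raised the question of its geometric meaning. Guichard--Wienhard \cite{GW12} showed that its points are holonomies of geometric structures on closed manifolds. The remaining problem is to recognize these structures from their geometry.

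Projective surfaces show what an ideal answer looks like. By Goldman and Choi--Goldman \cite{Gol,CG}, $\Hit_3(S)$ parametrizes the properly convex projective structures on $S$. By Kobayashi \cite{Kob}, a closed projective manifold is properly convex exactly when it contains no complete affine line. So the Hitchin condition can be tested one line at a time.

The characterizations of Guichard--Wienhard \cite{GW08} in $\RP^3$ and of Nolte--Riestenberg \cite{NR} in the flag manifold of $\bbR^3$ are of another kind. They start from the unit tangent bundle $\mathrm T^1S$, add two foliations isotopic to its weakly stable and geodesic foliations, and prescribe the shapes of the leaves. The topology of the manifold and the dynamics of the geodesic flow are thus part of the hypothesis.

We show that for flags in $\bbR^3$ all of this can be deduced. Kobayashi's condition, imposed on an arbitrary closed flag manifold, produces the surface, the geodesic flow and the Hitchin representation, with solvable exceptions. Our method is specific to flags in $\bbR^3$, and we do not obtain a characterization of $\Hit_n(S)$ for $n\geq5$.

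\subsection{Main Results}
Let $\mathscr F$ be the space of pairs $(p,l)$ of a point and a line in $\RP^2$ with $p\in l$. A \emph{flag manifold} is a $3$-manifold $M$ with an $(\SL_3(\bbR),\mathscr F)$-structure. The space $\mathscr F$ is foliated by the \emph{$\alpha$-circles}, on which $p$ is constant, and by the \emph{$\beta$-circles}, on which $l$ is constant. So $M$ has two \emph{tautological foliations}, whose leaves are locally modelled on $\RP^1$.

\begin{definition}[Proper Leaves]
An $\alpha$- or $\beta$-leaf is {\rm proper} if its lifts to the universal cover $\Mt$ develop homeomorphically onto segments, that is, open arcs with two distinct endpoints. A flag manifold is {\rm Kobayashi hyperbolic} if all of its $\alpha$- and $\beta$-leaves are proper.
\end{definition}

A leaf fails to be proper exactly when a lift of it contains a complete affine line. To a properly convex domain $C\subset\RP^2$ we attach three domains in $\mathscr F$, numbered as in \cite{NR}:
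\[
\Omega^1(C)=\{p\in C\},\qquad \Omega^2(C)=\{p\notin\overline C,\ l\cap C\neq\emptyset\},\qquad \Omega^3(C)=\{l\cap\overline C=\emptyset\}.
\]
A Hitchin representation $\rho\colon\pi_1S\to\SL_3(\bbR)$ preserves a convex domain $C_\rho$, which we call a \emph{Hitchin domain}. The Guichard--Wienhard quotients $M^i_\rho=\Omega^i(C_\rho)/\rho(\pi_1S)$ are homeomorphic to the projective tangent bundle $\PT$.

Let $\mathscr D^{\rm hyp}(S)$ be the space of Kobayashi hyperbolic flag structures on $\PT$, modulo the homeomorphisms that induce the identity on $\pi_1S$.

\begin{theo}[Moduli Space]\label{A}
Let $M$ be a circle bundle over a closed orientable surface $S$ of genus at least $2$. The holonomy of a Kobayashi hyperbolic flag structure on $M$ is trivial on the fiber and induces a Hitchin representation $\rho$, and $M$ is a finite cover of $M^2_\rho$. For $M=\PT$, holonomy is a homeomorphism $\mathscr D^{\rm hyp}(S)\to\Hit_3(S)$.
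\end{theo}

For $M=\mathrm T^1S$ the cover has two sheets, like the flag manifolds that underlie the concave foliated structures of \cite{NR}. The assumption that $M$ is a circle bundle only serves to name the surface.

\begin{theo}[Kobayashi's Theorem for Flags]\label{B}
A closed flag manifold is Kobayashi hyperbolic if and only if its developing map is a universal covering of $\Omega^2(C)$, where $C$ is a triangle or a Hitchin domain.
\end{theo}

Triangles and Hitchin domains are exactly the divisible convex domains of the plane \cite{Kui,Ben}. So $\Omega^2(C)$ plays the role in $\mathscr F$ that $C$ plays in $\RP^2$. Both theorems come from a classification that uses only one of the two foliations.

\begin{theo}[One Foliation Suffices]\label{C}
Let $M$ be a closed flag manifold whose $\alpha$-leaves are proper. Then exactly one of the following holds.
\begin{enumerate}
\item $\pi_1M$ is virtually solvable.
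\item The developing map is a universal covering of $\Omega^2(C)$ or $\Omega^3(C)$ for a Hitchin domain $C$. The holonomy has infinite cyclic kernel, and its image is discrete and acts cocompactly on $C$. A finite cover of $M$ finitely covers some $M^2_\rho$ or $M^3_\rho$.
\end{enumerate}
\end{theo}

Projective duality gives the same theorem for $\beta$-leaves, with $\Omega^1$ in place of $\Omega^3$. For instance, every flag structure on a closed $3$-manifold of negative curvature has complete affine lines in both of its tautological foliations.

\subsection{Transversely Projective Flows}
A nonsingular flow on a closed $3$-manifold is \emph{projectively Anosov} if its normal bundle has a continuous invariant splitting $E_+\oplus E_-$ and, for some $T>0$, the time-$T$ map expands $E_-$ strictly more than $E_+$ at every point. Neither bundle has to be expanded or contracted. A \emph{transverse $\RP^2$-structure} is a submersion $\Mt\to\RP^2$ that is constant on orbits and equivariant for a representation into $\SL_3(\bbR)$. The geodesic foliation of a projective surface has one, given by sending a geodesic to its line.

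\begin{theo}[Flow Classification]\label{D}
Let $\psi$ be a smooth projectively Anosov flow with a transverse $\RP^2$-structure on a closed $3$-manifold $M$, and suppose that $\pi_1M$ is not virtually solvable. Then $\psi$ is Anosov. A finite cover of $M$ finitely covers the projective tangent bundle of a closed convex projective surface, by a map that takes orbits to geodesics and preserves the transverse structures.
\end{theo}

\subsection{Context and Prior Work}
The closest work is \cite{NR}, together with its model \cite{GW08}. Those papers also classify their auxiliary foliations, which we do not consider. We follow them in building a limit curve from leaves and identifying it at periodic points. Barbot \cite{Bar01,Bar10} studied the tautological foliations of flag manifolds with Anosov holonomy, and observed that in the Hitchin case they are circle fibrations or are doubly covered by the geodesic flow. Theorem \ref{C} is a converse to this observation.

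Kobayashi pseudodistances for other flag geometries were introduced and used by Markowitz \cite{Mar}, van Limbeek--Zimmer \cite{LZ} and Galiay \cite{Gal}. Much of that theory concerns domains that are bounded in an affine chart. By Zimmer \cite{Zim}, no such domain in $\mathscr F$ is divisible. Theorem \ref{B} shows that the intrinsic notion of hyperbolicity does have compact examples, and that they form higher Teichm\"uller spaces.

Ghys \cite{Ghy} classified three-dimensional Anosov flows with smooth weak foliations, and Asaoka \cite{Asa} classified projectively Anosov flows with smooth splitting. The chains of triangles in \S\ref{ss-chains} are projective versions of the $T^2\times I$-models in Asaoka's theorem. These results do not apply here, because our splitting is only known to be continuous at the outset, and for non-Fuchsian Hitchin representations it is not $C^2$.

\subsection{Outline}
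In \S\ref{s-reminders} we state the results that we quote. In \S\ref{s-structures} we turn proper leaves into a flow, whose orbit space is a projective surface with two continuous line fields. The main new step is in \S\ref{s-straight}, where a packing argument shows that these line fields are tangent to straight lines. The orbit space is classified in \S\ref{s-core}.

\section{Conventions and Reminders}\label{s-reminders}

Manifolds are connected. Points and lines of $\RP^2$ are identified with subspaces of $\bbR^3$, and $\bbS$ is the sphere of rays in $\bbR^3$. For a flag manifold $M$ we put $\Gamma=\pi_1M$, and write $\dev=(p,l)\colon\Mt\to\mathscr F$ and $\hol\colon\Gamma\to\SL_3(\bbR)$ for the developing map and holonomy. When $M$ is closed we fix a Riemannian metric on it, with distance $d$ on $\Mt$.

\begin{theorem}[\cite{Gol,CG,Kui,Ben}]\label{thm-CG}
Let $S$ be a closed orientable surface of genus at least $2$. A representation $\rho\colon\pi_1S\to\SL_3(\bbR)$ is Hitchin if and only if it is faithful and its image is discrete and acts cocompactly on a properly convex domain. This domain $C_\rho$ is unique, is strictly convex and has $C^1$ boundary.
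\end{theorem}

A nonsingular flow on a closed manifold is Anosov as soon as the induced linear flow on its normal bundle is uniformly hyperbolic \cite{Doe}. The weak foliations of an Anosov flow project to two foliations of the space $N$ of orbits in $\Mt$.

\begin{theorem}[Barbot \cite{Bar95}, Fenley \cite{Fen}]\label{thm-BF}
Consider an Anosov flow on a closed $3$-manifold with transversely oriented weak foliations. Suppose that both foliations of $N$ have Hausdorff leaf space. Then closed orbits are dense, and one of the following holds.
\begin{enumerate}
\item {\rm(Product)} Every stable leaf meets every unstable leaf.
\item {\rm(Skew)} $N$ is homeomorphic to the strip $\{(\theta,\theta'):\theta<\theta'<\theta+1\}$, with the stable leaves given by fixing $\theta$ and the unstable leaves by fixing $\theta'$.
\end{enumerate}
\end{theorem}

In the skew case $\gamma\in\Gamma$ acts by $(\theta,\theta')\mapsto(\gamma\theta,\gamma\theta')$, through an increasing homeomorphism of $\bbR$ that commutes with $\theta\mapsto\theta+1$.

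\section{Geometric Structures}\label{s-structures}

\subsection{The Models}

\begin{lemma}\label{lem-models}
For a properly convex domain $C$, the domain $\Omega^2(C)$ is Kobayashi hyperbolic, and $\Omega^3(C)$ has proper $\alpha$-leaves and closed $\beta$-leaves. If $C$ is strictly convex with $C^1$ boundary, the three domains $\Omega^i(C)$ are $\mathrm{Aut}(C)$-equivariantly homeomorphic.
\end{lemma}

\begin{proof}
Through a point $p\notin\overline C$ pass two supporting lines of $C$. They cut the $\alpha$-circle of $p$ into two segments, which are leaves of $\Omega^2(C)$ and $\Omega^3(C)$. The $\beta$-leaves of $\Omega^2(C)$ are the segments $l-\overline C$, and those of $\Omega^3(C)$ are whole circles.

Harmonic conjugation with respect to the two supporting lines is a homeomorphism $\Omega^2(C)\to\Omega^3(C)$ that preserves $p$. Suppose that $C$ is strictly convex and $C^1$, and let $c(p)$ be the chord that joins the two points of tangency seen from $p$. As $p$ runs along $l-\overline C$, the ends of $c(p)$ run monotonically along the two arcs of $\partial C-l$. So $(p,l)\mapsto(c(p)\cap l,l)$ is a homeomorphism $\Omega^2(C)\to\Omega^1(C)$.
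\end{proof}

Since $\Omega^1(C)=\mathbb P(\mathrm TC)$, this identifies each $M^i_\rho$ with $\PT$. It also shows that a discrete subgroup of $\mathrm{Aut}(C)$ acts properly on each $\Omega^i(C)$, and acts cocompactly there exactly when it does so on $C$.

\subsection{Endpoints of Leaves}
\emph{From now until \S\ref{ss-conclusion}, $M$ is a closed flag manifold whose $\alpha$-leaves are proper.} The $\alpha$-leaf through $x\in\Mt$ develops onto a segment $I(x)$ of lines through $p(x)$.

\begin{lemma}[Continuity]\label{lem-brody}
The segment $I(x)$ and its endpoints vary continuously with $x$.
\end{lemma}

\begin{proof}
Call a map $f$ from an interval to $\Mt$ \emph{projective} if $\dev\circ f$ is the restriction of a projective isomorphism from $\RP^1$ to an $\alpha$-circle. We first use Brody's reparametrization \cite{Bro} to bound $|f'(0)|$ for projective maps defined on $(-1,1)$.

Suppose that $|f_k'(0)|\to\infty$. Let $u_k$ maximize $(\frac12-|u|)|f_k'(u)|$, and let $m_k\to\infty$ be the maximum. Put $g_k(u)=f_k(u_k+u/|f_k'(u_k)|)$. Then $|g_k'(0)|=1$, and $|g_k'|\le2$ on $[-m_k/2,m_k/2]$. After translating by $\Gamma$, a subsequence converges to a map $g\colon\bbR\to\Mt$. The derivative bounds keep the projective isomorphisms $\dev\circ g_k$ in a compact family. So $g$ is projective, and its image is a complete affine line in a leaf. This is a contradiction.

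Precomposing with automorphisms of $(-1,1)$ now gives a constant $c$ such that
\begin{equation}\label{eq-brody}
|f'(u)|\le c/(1-u^2)\quad\text{for every projective }f\colon(-1,1)\to\Mt.
\end{equation}
Let $x_k\to x$, and let $f_k$ be a projective bijection from $(-1,1)$ to the leaf of $x_k$ with $f_k(0)=x_k$. By \eqref{eq-brody}, a subsequence converges to a map $f$ into the leaf of $x$. Every compact arc in $I(x)$ is a limit of arcs in $I(x_k)$. So $|f_k'(0)|$ is bounded below, and the maps $\dev\circ f_k$ converge as projective isomorphisms. Hence $I(x_k)$ converges to the image of $\dev\circ f$. This image lies in $I(x)$, and it contains every compact arc of $I(x)$.
\end{proof}

\begin{remark}
Kobayashi's pseudodistance is the infimum of the total Hilbert length of chains of segments in tautological leaves. On a closed flag manifold with proper $\alpha$- and $\beta$-leaves, \eqref{eq-brody} and its dual bound it below by a multiple of $d$. It vanishes along any complete affine line. So our definition of hyperbolicity agrees with the metric one.
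\end{remark}

\subsection{The Flow and Its Orbit Space}
We may pass to finite covers of $M$. After doing so, the $\alpha$-foliation is oriented, so the endpoints of $I(x)$ have invariant labels $l_-(x)$ and $l_+(x)$. Lift $p$ to a map $\Mt\to\bbS$. It is equivariant for a representation $h=\pm\hol$ into $\mathrm{GL}_3(\bbR)$.

A partition of unity gives a continuous $h$-equivariant family of inner products on $\bbR^3$, indexed by $\Mt$. Let $v(x)$ be the unit vector on the ray $p(x)$. Choose $w_\pm(x)\in l_\pm(x)$ orthogonal to $v(x)$, so that $w_++w_-$ is a unit vector in $l(x)$. This pair is unique up to sign. After one more double cover we have a continuous frame
\[
F=(v,w_+,w_-)\colon\Mt\to\mathrm{GL}_3(\bbR),\qquad F(\gamma x)=h(\gamma)F(x).
\]

Let $\phi_tx$ be the point of the leaf of $x$ whose line is spanned by $v(x)$ and $e^tw_+(x)+w_-(x)$. This defines a continuous flow that commutes with $\Gamma$ and whose orbits are the $\alpha$-leaves. Since $p$ and $l_\pm$ are constant along orbits,
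\begin{equation}\label{eq-cocycle}
F(\phi_tx)=c\,F(x)\begin{pmatrix}1&b_+&b_-\\0&a_+&0\\0&0&a_-\end{pmatrix},\qquad c,a_\pm>0,\qquad a_+=e^ta_-,
\end{equation}
where $c,a_\pm,b_\pm$ are $\Gamma$-invariant functions of $(x,t)$. The functions $a_\pm$ are multiplicative cocycles. In the norms given by the frame, $\phi_t$ multiplies normal vectors in the direction $l_\pm$ by $1/a_\pm$. Exchanging the labels $\pm$ reverses the flow, so each statement about $l_+$ below has a counterpart for $l_-$.

Let $\varpi\colon\Mt\to N$ be the quotient by the flow, and let $\delta\colon N\to\bbS$ be the map induced by $p$. We regard $I$ and $l_\pm$ as functions on $N$.

\begin{lemma}[Orbit Space]\label{lem-orbit}
$N$ is a plane, $\delta$ is a local homeomorphism, and $\varpi$ is a trivial $\bbR$-bundle. There is $L>0$ such that
\begin{equation}\label{eq-qg}
|t|/L-L\le d(x,\phi_tx)\le L|t|+L\qquad\text{for all }x,t.
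\end{equation}
\end{lemma}

\begin{proof}
The upper bound holds because $M$ is compact. For the same reason, the matrix $F(x)^{-1}F(y)$ and its inverse have norm at most exponential in $d(x,y)+1$. For $y=\phi_tx$, the number $e^t$ is a ratio of two of its eigenvalues, by \eqref{eq-cocycle}. This gives the lower bound.

So the flow is a free and proper action of $\bbR$, and $N$ is Hausdorff. Small transversals embed in $N$, because $p$ is injective on them. Hence $N$ is a simply connected surface, $\delta$ is a local homeomorphism, and $\varpi$ is a principal $\bbR$-bundle. Finally $N$ is not a sphere, since it carries the line field $l_+$.
\end{proof}

Because $N$ is Hausdorff, a connected subset of $\bbS$ has at most one lift to $N$ through a given point. We use this often.

\section{Straightening the Line Fields}\label{s-straight}

\subsection{Packing}
Each $x\in\Mt$ gives an affine chart $(X,Y)\mapsto v(x)+Xw_+(x)+Yw_-(x)$ of $\bbS$, the \emph{chart of $x$}. By compactness there is $\varepsilon\in(0,1)$ with the following property. For every $x$, the square $|X|,|Y|\le\varepsilon$ lifts to a square $Q(x)\subset N$ centered at $\varpi(x)$, on which $l_+$ and $l_-$ make angles less than $\pi/8$ with the $X$- and $Y$-axes respectively. In particular, the line of slope $1$ through any $z\in Q(x)$ belongs to $I(z)$.

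\begin{definition}
For $0<\eta\le\varepsilon$, an open set $U\subset N$ {\rm $\eta$-captures} $x\in\Mt$ if, for all large $t$, it contains a subsquare of $Q(\phi_tx)$ of side $\eta/2$.
\end{definition}

\begin{lemma}[Packing]\label{lem-packing}
Let $D\subset N$ be relatively compact. The number of pairwise disjoint open subsets of $D$, each of which $\eta$-captures some point, is bounded in terms of $D$ and $\eta$.
\end{lemma}

\begin{proof}
Let $B_R$ be the ball of radius $R$ about a base point of $\Mt$. Choose a section $\sigma$ of $\varpi$ and put $E=\phi_{[0,1]}\sigma(\overline D)$. The compact set $E$ projects to $M$ with bounded multiplicity. The flow commutes with $\Gamma$, so each $\phi_kE$ projects with the same multiplicity, and these sets have uniformly bounded volume. By \eqref{eq-qg}, $O(R)$ of them cover $\varpi^{-1}(D)\cap B_R$. So this set has volume at most $C(D)R$ for large $R$.

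By compactness, there are $\eta',R_0>0$ such that the preimage of any subsquare of $Q(y)$ of side $\eta/2$ contains a ball of radius $\eta'$ within distance $R_0$ of $y$. Suppose that $U$ $\eta$-captures $x$. Then $\varpi^{-1}(U)$ contains such a ball near $\phi_{kT}x$ for every large integer $k$. By \eqref{eq-qg}, we can fix $T$, depending only on $\eta$, so that these balls are disjoint. Again by \eqref{eq-qg}, $\varpi^{-1}(U)\cap B_R$ has volume at least $c(\eta)R$ for large $R$, where $c(\eta)>0$ does not depend on $x$ or $U$. So there are at most $C(D)/c(\eta)$ disjoint sets $U$.
\end{proof}

Capturing can be read from \eqref{eq-cocycle}. Put
\[
r(x,t)=\frac{a_+}{1+|b_+|+|b_-|},\qquad K_+=\{x\in\Mt: a_+(x,t)\le2\text{ for all }t\ge0\}.
\]
The set $K_+$ is closed and $\Gamma$-invariant. Let $K_-$ be its counterpart for the reversed flow.

\begin{lemma}[Capturing]\label{lem-capture}\leavevmode
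\begin{enumerate}
\item If $r(x,t)\to0$ as $t\to+\infty$, then every neighborhood of $\varpi(x)$ $\varepsilon$-captures $x$.
\item If $x\in K_+$, then every neighborhood of the segment $\{|X|\le\varepsilon/2,\ Y=0\}$ of $Q(x)$ $(\varepsilon/4)$-captures $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $(s,s')$ in the chart of $\phi_tx$ has coordinates
\begin{equation}\label{eq-change}
(X,Y)=\frac{(a_+s,\ e^{-t}a_+s')}{1+b_+s+b_-s'}
\end{equation}
in the chart of $x$, when the denominator is positive. Take the subsquare $\eta/2\le|s|,|s'|\le\eta$ on which $b_+s\ge0$ and $b_-s'\ge0$. On it, and on the segments that join it to the center,
\[
|X|\le\kappa,\qquad|Y|\le e^{-t}\kappa,\qquad\text{where }\kappa=\frac{a_+\eta}{1+(|b_+|+|b_-|)\eta/2}.
\]
If $\kappa\le\varepsilon$, uniqueness of lifts puts the subsquare in the corresponding rectangle of $Q(x)$. For (1), take $\eta=\varepsilon$, so that $\kappa\le2r(x,t)$. For (2), take $\eta=\varepsilon/4$, so that $\kappa\le\varepsilon/2$.
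\end{proof}

\subsection{Straightness}

\begin{proposition}[Straightness]\label{prop-straight}
The line fields $l_+$ and $l_-$ are tangent to two transverse foliations $\cL_+$ and $\cL_-$ of $N$ whose leaves are straight.
\end{proposition}

\begin{proof}
In a square $Q(x)$, let $m(z)$ be the slope of $l_+(z)$. A nearly horizontal line of slope $m_1$ through $z$ lies outside $\overline{I(z)}$ exactly when $m(z)>m_1$. Call $z\in N$ \emph{bad} if it is a limit of points $z_k$ on the local lift of the line $l_+(z)$ such that $l_+(z)\notin\overline{I(z_k)}$.

Let $\varpi(x)$ be bad. We claim that $r(x,t)\to0$. In the chart of $x$ we have $z_k=(X_k,0)$ with $X_k\to0$ and $m(z_k)>0$. Fix $k$. The diagonal $s=s'$ of $Q(\phi_tx)$ lies on the line $Y=e^{-t}X$, and this line belongs to $I(z)$ for every point $z$ of the diagonal. For large $t$, however, $m>e^{-t}$ at the point $(X_k,e^{-t}X_k)$ of $Q(x)$. So the diagonal does not reach that point. By \eqref{eq-change},
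\[
a_+\varepsilon<|X_k|\,\bigl(1+\varepsilon|b_+|+\varepsilon|b_-|\bigr).
\]
Hence $\limsup_{t\to\infty}r(x,t)\le|X_k|/\varepsilon$. Letting $k\to\infty$ proves the claim.

Distinct points have disjoint neighborhoods. So by Lemmas \ref{lem-capture}(1) and \ref{lem-packing}, each square $Q(x)$ has only finitely many bad points.

Consider a nearly horizontal chord of the open square, of slope $m_1$, that contains no bad point. A boundary point of the subset $\{m>m_1\}$ of the chord would have $m=m_1$, and would be bad. So $m-m_1$ does not change sign along the chord.

Now suppose that the chord $l_+(z)$ has a point $z'$ with $m(z')\neq m(z)$. Choose $m_1$ strictly between these two values and very close to $m(z)$. Take the chord of slope $m_1$ through $z$, and translate it slightly to avoid the bad points. It passes close to both $z$ and $z'$, and $m-m_1$ has opposite signs there. This is a contradiction. So $l_+$ is constant along each of its chords. These chords are therefore disjoint, and they are the plaques of a foliation. The same holds for $l_-$.
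\end{proof}

Since $N$ is a plane, each leaf $J$ of $\cL_\pm$ is a properly embedded line. The surface $P_J=\varpi^{-1}(J)$ is a properly embedded plane in $\Mt$. The group $\Gamma$ preserves orientations of both foliations, given by $w_\pm$.

\begin{lemma}\label{lem-leaves}\leavevmode
\begin{enumerate}
\item $\delta$ maps each leaf homeomorphically onto an open arc of length at most $\pi$.
\item A compact subset of $K_+$ meets $P_J$ for only finitely many leaves $J$ of $\cL_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, the leaf contains a compact arc $A$ of length slightly more than $\pi$, and $\delta$ is injective on a neighborhood of $A$. Nearby leaves follow $A$ along other great circles, and so must cross $A$. This is impossible.

For (2), the segments of Lemma \ref{lem-capture}(2) lie in leaves, by Proposition \ref{prop-straight}. Segments in distinct leaves have disjoint neighborhoods, so Lemma \ref{lem-packing} applies.
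\end{proof}

\section{The Classification of Flag Structures with Proper Leaves}\label{s-core}

The orbit space turns out to have one of three shapes. The steps are:
\begin{enumerate}
\item If $N$ contains a hemisphere, then it is that hemisphere and $\Gamma$ is solvable.
\item If $K_+$ or $K_-$ is nonempty, then $N$ is a hemisphere or some leaf covers a torus.
\item If $N$ is not a hemisphere and a leaf covers a torus, then $N$ is a chain of triangles and $\Gamma$ is virtually solvable.
\item If $K_+$ and $K_-$ are empty, then the flow is Anosov. In that case $N$ is a hemisphere or the universal cover of the exterior of a Hitchin domain.
\end{enumerate}

\subsection{Hemispheres}

\begin{lemma}[Frontiers]\label{lem-frontier}
Let $\delta$ map an open set $W\subset N$ homeomorphically onto an open hemisphere or triangle. Then $\delta$ is injective on $\overline W$, and near any point of $\overline W$ the set $W$ coincides with $\delta^{-1}(\delta W)$. If throughout $W$ the lines $l_+$ and $l_-$ pass through fixed points $e$ and $e'$ respectively, then no point of $\overline W$ lies over the line $ee'$.
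\end{lemma}

\begin{proof}
Let $z\in\overline W$, and let $V$ be a neighborhood of $z$ that is mapped homeomorphically onto a small round disk. The set $\delta V\cap\delta W$ is connected. Its lifts to $V$ and to $W$ meet, so they agree. This gives the local description of $W$. If $z'\in\overline W$ has the same image as $z$, then the corresponding neighborhoods meet, so they agree and $z=z'$.

By continuity $e\in l_+(z)$ and $e'\in l_-(z)$. If $z$ lay over a point of $ee'$ other than $e$ and $e'$, we would have $l_+(z)=l_-(z)$. If $z$ lay over $e$, then $l_+$ would have different limits along different rays of $W$ ending at $z$. The case of $e'$ is the same.
\end{proof}

\begin{lemma}[Hemispheres]\label{lem-hemi}
If $\delta$ maps an open set $W\subset N$ homeomorphically onto an open hemisphere, then $W=N$. In this case $\Gamma$ is solvable and the $\beta$-leaves are not proper.
\end{lemma}

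\begin{proof}
Regard $W$ as an affine plane. The leaves of $\cL_+$ in $W$ are disjoint complete lines, so they pass through one point $e$ at infinity. Those of $\cL_-$ pass through another point $e'$ at infinity. By Lemma \ref{lem-frontier}, $W$ has no frontier, so $W=N$. Then $\dev$ is injective. So $\hol$ is injective, and its image is solvable because it fixes $e$ and $e'$. A line of $I(z)$ passes through neither $e$ nor $e'$, so it belongs to $I(z')$ for each of its points $z'\in W$. It therefore gives a complete affine $\beta$-leaf.
\end{proof}

\subsection{Toral Leaves}
Let $J$ be a leaf, with stabilizer $\Gamma_J$. By Lemma \ref{lem-leaves}(1), $\dev$ is injective on $P_J$, so $\hol$ is injective on $\Gamma_J$. The image fixes the line of $J$ and an endpoint of $\delta(J)$, so it is solvable. Also $\Gamma_J$ acts freely and properly on the plane $P_J$, preserving orientation. Hence $\Gamma_J$ is trivial, $\bbZ$ or $\bbZ^2$. In the last case $P_J/\Gamma_J$ is a torus, and we call $J$ \emph{toral}.

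\begin{lemma}\label{lem-toral}\leavevmode
\begin{enumerate}
\item If some $\gamma\neq1$ fixes a leaf $J$ pointwise, then $J$ is toral.
\item If $J$ is a toral leaf of $\cL_+$, then $\Gamma_J$ acts on $J$ through a one-parameter group of projective translations, and $a_+$ is bounded above and below on $P_J\times\bbR$.
\item The family of toral leaves is locally finite in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be a leaf of $\cL_+$. Then $h(\gamma)$ is scalar on the plane $l_+(J)$. For $x\in P_J$ write $\gamma x=\phi_Tx$. By \eqref{eq-cocycle}, $a_+(x,T)=1$ and $e^{-T}$ is a ratio of eigenvalues of $h(\gamma)$. So $T\neq0$ is independent of $x$, and we may take $T>0$. The function $t\mapsto a_+(x,t)$ has period $T$, and $\phi_tx\in K_+$ when $t$ maximizes it. Hence $P_J=\phi_{[0,T]}(K_+\cap P_J)$. By Lemma \ref{lem-leaves}(2), the translates of $P_J$ form a locally finite family. So $P_J/\Gamma_J$ is closed in $M$, and is compact.

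(2) If $\delta(J)$ is shorter than $\pi$, then $\Gamma_J$ acts by translations of its Hilbert metric. Otherwise $J$ is an affine line. The abelian group $\Gamma_J$ acts on it cocompactly, hence with no common fixed point, hence by translations. In either case $J$ has an invariant Riemannian metric. The length of $w_+(x)$, viewed as a tangent vector to $J$, is then a continuous positive function on the torus $P_J/\Gamma_J$. The number $a_+(x,t)$ is a ratio of two of its values.

(3) A point where this length function is largest belongs to $K_+$. By Lemma \ref{lem-leaves}(2) and compactness of $M$, there are finitely many $\Gamma$-orbits of toral leaves in $\cL_+$, and likewise in $\cL_-$. Each orbit is locally finite because $P_J/\Gamma_J$ is compact.
\end{proof}

\begin{proposition}[Dichotomy]\label{prop-dichotomy}
If $K_+$ or $K_-$ is nonempty, then $N$ is a hemisphere or has a toral leaf.
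\end{proposition}

\begin{proof}
Let $x\in K_+$. Choose $t_k\ge k$ with $a_+(x,t_k)\ge\frac12\sup_{t\ge k}a_+(x,t)$. Then $\phi_{t_k}x\in K_+$. Along a subsequence, there are distinct $\gamma_k\in\Gamma$ such that $\gamma_k^{-1}\phi_{t_k}x$ converges to some $y\in K_+$. By Lemma \ref{lem-leaves}(2) we may assume that these points lie in a single $P_J$, which then contains $y$. After replacing $x$ by $\gamma_1^{-1}x$, we have $x\in P_J$ and $\gamma_k\in\Gamma_J$.

Suppose that $J$ is not toral, so that $\Gamma_J=\langle\gamma\rangle$. The point $\varpi(y)$ is a limit of points $\gamma^n\varpi(x)$ of the line $J$ with $|n|\to\infty$, so $\gamma$ fixes it. Inverting $\gamma$ if needed, $\gamma y=\phi_Ty$ with $T>0$. In the basis $F(y)$, the matrix $h(\gamma)$ is a positive multiple of the triangular matrix in \eqref{eq-cocycle}. Its diagonal entries satisfy $1\ge a_+>a_-$, because $y\in K_+$. We cannot have $a_+=1$ and $b_+=0$, by Lemma \ref{lem-toral}(1). Two cases remain.

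If $a_+<1$, then $h(\gamma)$ acts by $(X,Y)\mapsto(a_+X,a_-Y)$ in some affine chart centered at $p(y)$. Let $V\subset N$ be the lift of a small square about the origin.

If $a_+=1$ and $b_+\neq0$, then $h(\gamma)$ acts by $(X,Y)\mapsto(X,a_-Y)/(1+X)$ in some such chart. Let $V$ be the lift of the half $X>0$ of a small square.

In both cases $\gamma V\subset V$, and $\delta$ maps the increasing union of the sets $\gamma^{-k}V$ homeomorphically onto an open hemisphere. Now apply Lemma \ref{lem-hemi}.
\end{proof}

\subsection{Chains of Triangles}\label{ss-chains}
In this subsection $N$ is not a hemisphere.

\begin{lemma}\label{lem-triangle}
Let $J$ be a toral leaf of $\cL_+$. Then $\delta(J)$ is shorter than $\pi$. On each side of $J$ there is an open set $T\subset N$ that is mapped homeomorphically onto a triangle with vertices $e_1,e_2,e_3$, so that:
\begin{enumerate}
\item $J$ is the side $(e_1,e_2)$.
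\item The leaves of $\cL_+$ in $T$ pass through $e_1$. The leaves of $\cL_-$ that meet $T$ cross $J$ and run from $e_3$ to $-e_3$.
\item The frontier of $T$ is either $J$, or the union of $J$ and a toral leaf $J'$ of $\cL_-$ that is mapped onto the side $(e_2,e_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in P_J$, and choose $\gamma_k\in\Gamma_J$ so that $\gamma_k^{-1}\phi_kx$ stays in a compact subset of $P_J$. Then $\gamma_k$ translates $J$ by a bounded amount. Let $\ell=l_+(J)$. By Lemma \ref{lem-toral}(2) and \eqref{eq-cocycle}, we can rescale $h(\gamma_k)$ so that it and its inverse are bounded on $\ell$, while it acts on $\bbR^3/\ell$ by a number comparable to $e^{-k}$. For large $k$ it therefore has a simple eigenline $\bbR e_3\not\subset\ell$. This line is preserved by the abelian group $\Gamma_J$.

Consider the open lune with vertices $\pm e_3$ that is swept out by the half circles through $\delta(J)$. Call these half circles vertical. The points of the lune to which the vertical arc from $\delta(J)$ lifts, starting on $J$, form an open $\Gamma_J$-invariant neighborhood of $\delta(J)$. The elements $\gamma_k$ move any point of the lune into this neighborhood. So the whole lune lifts to $N$. By Lemma \ref{lem-hemi} it is not a hemisphere, so $\delta(J)$ is shorter than $\pi$.

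For $z\in J$ the line $l_-(z)$ contains $e_3$. Otherwise $l_-(\gamma_kz)$ would tend to $\ell$ while $\gamma_kz$ stays in a compact part of $J$, contradicting transversality. So the vertical half circles are leaves of $\cL_-$.

Let $e_1,e_2$ be the endpoints of $\delta(J)$. Let $T$ be one of the two halves of the lifted lune, and choose the sign of $e_3$ so that $T$ lies over $\{x_1,x_2,x_3>0\}$. The positive diagonal group modulo scalars acts simply transitively on $\dev(P_J)$. So $h(\Gamma_J)$ is a lattice in this group.

A leaf of $\cL_+$ that meets $T$ crosses the whole lune and misses $J$. So it has an equation $x_3=c_1x_1+c_2x_2$ with $c_1,c_2\ge0$. If both coefficients are positive, some element of the lattice increases $c_1$ and decreases $c_2$, which produces two leaves that cross. A leaf with $c_1=0$ also crosses any leaf with $c_2=0$. So all these leaves pass through the same endpoint of $\delta(J)$, which we label $e_1$. This proves (1) and (2).

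By Lemma \ref{lem-frontier}, the frontier of $T$ embeds in the boundary of the triangle and avoids the closed side $[e_1,e_3]$. It also avoids $e_2$. Indeed, a point over $e_2$ would be fixed by $\Gamma_J$, and $\bbZ^2$ cannot act freely and properly on an orbit of the flow. So the frontier consists of $J$ and a set $O$ that lies over an open subset of $(e_2,e_3)$. Along $O$ the line $l_-$ is $e_2e_3$, so $O$ is a union of leaves of $\cL_-$.

Suppose that $O$ contains a leaf $J'$. The lattice $\Gamma_J$ acts on the side $(e_2,e_3)\cong\bbR$ by translations. If they are dense, then $J'=O$ is the whole side and is toral. If they are discrete, some $\gamma\ne1$ fixes $J'$ pointwise, so $J'$ is toral by Lemma \ref{lem-toral}(1). In that case apply (2) to $J'$. The leaves of $\cL_-$ near $J'$ in $T$ pass through an endpoint of $\delta(J')$, so $e_3$ is such an endpoint. Then $J'$ meets each of its $\Gamma_J$-translates. So it is invariant, and again it is the whole side.
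\end{proof}

\begin{proposition}[Chains]\label{prop-chain}
Suppose that there is a toral leaf. Then the toral leaves cut $N$ into a bi-infinite chain of triangles, and $\Gamma$ is virtually solvable. If the $\beta$-leaves are also proper, then $\dev$ is a universal covering of $\Omega^2(\Delta)$ for a triangle $\Delta$.
\end{proposition}

\begin{proof}
Let $J$ and $T$ be as in Lemma \ref{lem-triangle}. A leaf of $\cL_-$ that meets $J$ or $T$ has length $\pi$, so it is not toral. A leaf of $\cL_+$ that meets $T$ has $\Gamma_J$-translates accumulating on $J$, so it is not toral either, by Lemma \ref{lem-toral}(3). Thus the toral leaves form a disjoint, locally finite family, and the components of their complement are the triangles of Lemma \ref{lem-triangle} and its counterpart for $\cL_-$.

Each leaf separates $N$, and each triangle has at most two toral sides. So the dual graph is a finite or infinite path. A subgroup of index at most $2$ in $\Gamma$ acts on it by translations, with kernel contained in $\Gamma_J\cong\bbZ^2$. Hence $\Gamma$ is virtually solvable. The path is bi-infinite. Otherwise a finite-index subgroup of $\Gamma$ would lie in $\bbZ^2$, which is impossible because $\Gamma$ acts freely and cocompactly on $\Mt\cong\bbR^3$. Adjacent triangles have the same three vertices in $\RP^2$.

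Now suppose that the $\beta$-leaves are proper. Give $T$ affine coordinates with origin $e_2$, and with $e_1$ and $e_3$ at the ends of the positive $X$- and $Y$-axes. Then $T=\{X,Y>0\}$, and its neighbors are $T'=\{X>0>Y\}$ and $T''=\{Y>0>X\}$. On $T$ the two foliations are horizontal and vertical. So $I$ consists either of the lines of positive slope or of the lines of negative slope.

The second option is impossible. The affine line $X+Y=1$ lifts across $T''$, $T$ and $T'$. It passes through no vertex, so it never equals $l_\pm$ along this lift. It would therefore be a complete affine line in a $\beta$-leaf. So the slopes are positive, and the same holds for every triangle of the chain in its own coordinates. Equivalently, for $z\in T$ the segment $I(z)$ consists of the lines through $\delta(z)$ that meet $\Delta=\{X,Y<0\}$. This is the triangle of $\RP^2$ that adjoins $T$ along its missing side $(e_1,e_3)$.

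If the leaves of $\cL_+$ in $T'$ passed through $e_1$, the coordinates of $T'$ would be $(X,-Y)$, and its slopes would be negative. So they pass through $e_2$. The missing side of $T'$ is then $\{X=0,\ Y<0\}$, which is also a side of $\Delta$. The same applies to $T''$. So all triangles of the chain determine the same $\Delta$, and the chain runs cyclically through the three other triangles of $\RP^2$. Hence $N$ covers $\RP^2-\overline\Delta$, and $\Mt$ covers $\Omega^2(\Delta)$.
\end{proof}

\subsection{The Anosov Case}
In this subsection $K_+$ and $K_-$ are empty. Then every $x$ has $a_+(x,t)>2$ for some $t>0$. By compactness and the cocycle property, $a_+(x,t)$ grows exponentially as $t\to+\infty$, uniformly in $x$. Likewise $a_-(x,t)$ decays exponentially. So a smooth flow along the $\alpha$-foliation is Anosov, and its weak stable and unstable leaves are the planes $P_J$.

\begin{lemma}\label{lem-Rcovered}
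Every leaf of $\cL_\pm$ has length $\pi$, and both leaf spaces are Hausdorff.
\end{lemma}

\begin{proof}
The leaf of $\cL_+$ through $\varpi(x)$ contains the horizontal axis of $Q(\phi_tx)$. The ends of this axis are the rays of the vectors $(1\pm\varepsilon b_+)v(x)\pm\varepsilon a_+w_+(x)$. These vectors have constant sum, and their norms tend to infinity with $t$. So the length of the axis tends to $\pi$. By Lemma \ref{lem-leaves}(1), the leaf has length $\pi$. Since compact arcs of a leaf are limits of arcs of nearby leaves, the half circle $\delta(J)$ depends continuously on $J$.

Suppose that leaves $J_k$ converge to both $J$ and $J'$. Then $\delta(J)=\delta(J')$. Take $z\in J$ and $z'\in J'$ with the same image, and neighborhoods $V$ and $V'$ of them that lie over the same small disk. For large $k$ the leaf $J_k$ crosses both $V$ and $V'$, over the same chord of the disk. Since $\delta$ is injective on $J_k$, the neighborhoods meet. So $z=z'$ and $J=J'$.
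\end{proof}

The two ends of $\delta(J)$ are a single point of $\RP^2$, the \emph{focal point} of $J$. It depends continuously on $J$. We can now apply Theorem \ref{thm-BF}.

\begin{lemma}\label{lem-product}
In the product case $N$ is a hemisphere.
\end{lemma}

\begin{proof}
Let $J_1\neq J_2$ be leaves of $\cL_+$, and suppose that some $z\in J_1$ lies over the line of $J_2$. The leaf of $\cL_-$ through $z$ meets $J_2$, in a point that has the same image in $\RP^2$ as $z$. A leaf maps injectively to $\RP^2$, so $z\in J_2$. This is absurd. So the two lines meet only at the focal point of $J_1$, and all leaves of $\cL_+$ have the same focal point. These leaves have length $\pi$ and are parametrized by one leaf of $\cL_-$, which also has length $\pi$. So they sweep out a hemisphere.
\end{proof}

\begin{proposition}[Hitchin Holonomy]\label{prop-skew}
In the skew case, alternative (2) of Theorem \ref{C} holds.
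\end{proposition}

\begin{proof}
Use the coordinates of Theorem \ref{thm-BF}. Write $l_+(\theta),q_+(\theta)$ and $l_-(\theta'),q_-(\theta')$ for the lines and focal points of the leaves. As $\theta'$ tends to $\theta$ or to $\theta+1$, the image of the point $(\theta,\theta')$ tends to $q_+(\theta)$, and it stays on $l_-(\theta')$. So
\begin{equation}\label{eq-incidence}
q_+(\theta)\in l_-(\theta)\cap l_-(\theta+1).
\end{equation}

\emph{The limit curve.} Let $\gamma\neq1$ fix a point $(\theta,\theta')$. By \eqref{eq-cocycle} and hyperbolicity, $\hol(\gamma)$ has three eigenvalues of distinct moduli. Any point of $N$ fixed by $\gamma$ lies over the middle eigenline $e_0$. The two leaves through it lie on the two invariant lines through $e_0$, and their focal points are the other two eigenlines. Now $\gamma$ also fixes $(\theta'-1,\theta)$ and $(\theta',\theta+1)$. So $l_-(\theta)$ and $l_-(\theta+1)$ are invariant lines through $e_0$. By \eqref{eq-incidence},
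\[
l_+(\theta)=l_-(\theta)=l_-(\theta+1),\qquad q_+(\theta)=q_-(\theta)=q_-(\theta+1).
\]
Such periodic values of $\theta$ are dense, so these identities hold for all $\theta$. We obtain continuous equivariant maps $\lambda$ and $q$ on $\bbR/\bbZ$, with $\lambda=l_\pm$ and $q=q_\pm$.

For each $\theta$, the map $\theta'\mapsto\lambda(\theta)\cap\lambda(\theta')$ is a homeomorphism from $(\theta,\theta+1)$ to $\lambda(\theta)-\{q(\theta)\}$. So the lines $\lambda(\theta)$ are distinct, no three are concurrent, and $q(\theta)$ is the only point of $\lambda(\theta)$ that lies on no other. In the dual plane, $\lambda$ is thus a Jordan curve that meets each line at most twice. It therefore bounds a strictly convex domain, and this domain has a unique supporting line at each boundary point. The dual domain $C$ is strictly convex with $C^1$ boundary $q(\bbR/\bbZ)$, and its tangent lines are the $\lambda(\theta)$.

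\emph{The developing map.} A point outside $\overline C$ is determined by its unordered pair of tangent lines. So $(\theta,\theta')\mapsto\lambda(\theta)\cap\lambda(\theta')$ is the universal covering of the M\"obius band $\RP^2-\overline C$. Each $I(z)$ is one of the two segments bounded by these tangents. By continuity, either all of them consist of lines meeting $C$ or none does. So $\dev$ is a universal covering of $\Omega=\Omega^2(C)$ or $\Omega^3(C)$.

\emph{Discreteness.} Let $H=\hol(\Gamma)$, and let $\tau$ be the deck transformation of $\dev$ that induces $(\theta,\theta')\mapsto(\theta+1,\theta'+1)$. It commutes with $\Gamma$. Suppose that $\hol(\gamma_k)\to1$. Then there are integers $n_k$ such that $\gamma_k\tau^{-n_k}$ tends to the identity on $\bbR$, and hence on $\Mt$. For each $\gamma\in\Gamma$, the commutator $[\gamma_k,\gamma]=[\gamma_k\tau^{-n_k},\gamma]$ tends to the identity, so it is eventually trivial. Since $\Gamma$ is finitely generated, $\hol(\gamma_k)$ centralizes $H$ for large $k$. It then fixes the eigenlines $q(\theta)$ for periodic $\theta$. These are dense in $\partial C$, so $\hol(\gamma_k)=1$. Hence $H$ is discrete.

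\emph{Covers.} The group $H$ acts cocompactly on $\Omega$, and so on $C$ by Lemma \ref{lem-models}. The lifts to $\Mt$ of the elements of $H$ form a group that acts properly discontinuously. It contains the cocompact group $\Gamma$, necessarily with finite index. So $\ker\hol$ has finite index in the infinite cyclic deck group of $\dev$.

By Selberg's lemma, $H$ has a torsion-free subgroup of finite index that preserves the orientation of $C$. It is a closed surface group, and it is nonabelian because the fixed points $q(\theta)$ are dense in $\partial C$. By Theorem \ref{thm-CG}, it is the image of a Hitchin representation $\rho$ with $C_\rho=C$. The corresponding finite cover of $M$ finitely covers $\Omega/\rho(\pi_1S)$.

Finally, we had replaced $M$ by a finite cover. The original holonomy group preserves $\Omega=\dev(\Mt)$, hence $C$, and it contains $H$ with finite index. So it is discrete, and the argument on the kernel applies to it as well.
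\end{proof}

\subsection{Conclusion}\label{ss-conclusion}

\begin{proof}[Proof of Theorem \ref{C}]
If $K_+$ or $K_-$ is nonempty, then $\Gamma$ is virtually solvable by Proposition \ref{prop-dichotomy}, Lemma \ref{lem-hemi} and Proposition \ref{prop-chain}. Otherwise the flow is Anosov. In the product case $\Gamma$ is solvable by Lemmas \ref{lem-product} and \ref{lem-hemi}. In the skew case Proposition \ref{prop-skew} applies. The two alternatives exclude each other, since in (2) a finite-index subgroup of $\Gamma$ maps onto a nonabelian surface group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
One direction is Lemma \ref{lem-models}. For the other, let $M$ be Kobayashi hyperbolic. By Lemma \ref{lem-hemi}, $N$ is not a hemisphere. So either Proposition \ref{prop-chain} or Proposition \ref{prop-skew} applies. In the second case, $\Omega^3(C)$ is excluded by its closed $\beta$-leaves.
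\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The group $\Gamma$ is not virtually solvable, so alternative (2) of Theorem \ref{C} holds, with $\Omega^2(C)$ by Lemma \ref{lem-models}. Let $Z\subset\Gamma$ be the fiber subgroup. The group $\pi_1S$ has no nontrivial cyclic normal subgroup, so $\ker\hol\subset Z$. Conversely, $\hol(Z)$ is centralized by a finite-index subgroup of $\hol(\Gamma)$. So it fixes a dense subset of $\partial C$ and is trivial. Thus $\hol$ induces a faithful representation $\rho$ of $\pi_1S$, which is Hitchin by Theorem \ref{thm-CG}. The developing map descends to a finite covering $M\to M^2_\rho$.

This covering induces the identity on $\pi_1S$. So its degree is the ratio of the absolute values of the Euler numbers of $\PT$ and $M$. For $M=\PT$ it is an isomorphism. Hence holonomy is injective on $\mathscr D^{\rm hyp}(S)$, and it is surjective by Lemma \ref{lem-models}. Holonomy is continuous. Its inverse is continuous because the flag structures $M^2_\rho$ depend continuously on $\rho$ \cite[Theorem 11.5]{GW12}.
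\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Pass to a finite cover on which $E_+$ and $E_-$ are oriented, and choose norms on them. Let $c(x,t)$ be the logarithm of the ratio of the expansions of $E_-$ and $E_+$ by $\psi_t$ at $x$. By assumption $c(\cdot,T)>0$. Multiply the norm on $E_-$ by $e^u$, where $u(x)=\frac1T\int_0^Tc(x,t)\,dt$. This replaces $c(x,t)$ by $\frac1T\int_0^tc(\psi_sx,T)\,ds$, which is strictly increasing in $t$.

Let $p\colon\Mt\to\RP^2$ be the transverse structure, and let $w_\pm$ be the positive unit sections of $E_\pm$. Let $l(x)$ be the line through $p(x)$ in the direction $dp(w_++w_-)$. Along an orbit, $l$ moves strictly monotonically within a segment bounded by the two constant lines tangent to $dp(E_\pm)$. So $(p,l)$ is continuous, equivariant and locally injective. By invariance of domain it is the developing map of a flag structure. Its $\alpha$-leaves are the orbits of $\psi$, and they are proper.

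As $\Gamma$ is not virtually solvable, we are in the skew case of the proof of Theorem \ref{C}. In particular the normal bundle is uniformly hyperbolic, so $\psi$ is Anosov. A finite cover of $M$ finitely covers some $M^2_\rho$ or $M^3_\rho$. Harmonic conjugation identifies $M^2_\rho$ with $M^3_\rho$ and preserves $p$. Projective duality identifies $\Omega^3(C_\rho)$ with the projective tangent bundle of the dual domain, and it takes $\alpha$-leaves to geodesics.
\end{proof}

\begin{remark}
Both solvable shapes occur. The construction just given, applied to the suspension of a hyperbolic automorphism of the $2$-torus, produces a hemisphere. For a triangle $\Delta$, the positive diagonal group acts freely and properly on $\Omega^2(\Delta)$ with quotient a circle. Dividing by a lattice in this group gives a Kobayashi hyperbolic $3$-torus.
\end{remark}

\end{document}
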